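\documentclass[11pt]{article}
\usepackage[total={7in, 8in}]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Local Limit Theorems of Arbitrary Homogeneous Order\\ for Complex Functions on $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convolution powers of a complex-valued function on $\Z^d$ are governed by the points at which its Fourier transform has maximal modulus. When some of these points are of imaginary homogeneous type, the attractors are oscillatory integrals. In that setting, E. Randles proved a local limit theorem on expanding compact sets under three hypotheses, one being that the homogeneous order $\mu$ is less than $1$. This article removes all three hypotheses and gains a power of $n$ in the error. We also show that the theorem holds uniformly on the whole lattice when $\mu<1/2+1/m_2+1/m_3$, where $m_1\leq m_2\leq\cdots\leq m_d$ are the degrees of the principal polynomial in suitable coordinates. No convexity or nondegeneracy is assumed, and the condition is sharp for elliptic polynomials of every degree. In particular, $\mu<1/2$ suffices, which answers a question of Randles. Finally, we prove that the attractors are smooth and settle the conjecture that they are bounded: it is true for $d\leq 3$ and false for every $d\geq 4$, and it can fail when $\mu<1$. The same is so for the estimate $\|\phi^{(n)}\|_\infty\asymp n^{-\mu}$. The proofs use Euler's identity to reduce the relevant oscillatory integrals to two variables, where a theorem of V. N. Karpushkin applies.
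\end{abstract}

\noindent{\small\bf Keywords:} Convolution Powers, Local Limit Theorems, Oscillatory Integrals\\

\noindent{\small\bf Mathematics Subject Classification:} Primary 42A85; Secondary 42B20 \& 60F99

\section{Introduction}

Given an absolutely summable function $\phi:\Z^d\to\mathbb{C}$, its convolution powers are $\phi^{(1)}=\phi$ and
\begin{equation*}
\phi^{(n)}(x)=\sum_{y\in\Z^d}\phi^{(n-1)}(x-y)\phi(y)
\end{equation*}
for $n\geq 2$. If $\phi$ is the step distribution of an aperiodic, irreducible random walk of finite range, the classical local limit theorem approximates $\phi^{(n)}$ by a Gaussian density. The approximation is uniform on $\Z^d$ and shows that $\|\phi^{(n)}\|_\infty\asymp n^{-d/2}$. Complex-valued functions arise in data smoothing and in finite difference schemes, and for them the Gaussian gives way to other attractors, some of which are oscillatory integrals. The purpose of this article is to prove local limit theorems with oscillatory attractors and to find out how much of the classical uniformity survives.\\

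\noindent We work in the class $\mathcal{S}_d$ of functions having finite absolute moments of every order. For $\phi\in\mathcal{S}_d$, the Fourier transform $\widehat\phi(\xi)=\sum_x\phi(x)e^{ix\cdot\xi}$ is smooth on $\mathbb{T}^d=\R^d/(2\pi\Z)^d$ and
\begin{equation}\label{eq:Inversion}
\phi^{(n)}(x)=\frac{1}{(2\pi)^d}\int_{\mathbb{T}^d}\widehat\phi(\xi)^ne^{-ix\cdot\xi}\,d\xi.
\end{equation}
We always normalize so that $\sup|\widehat\phi|=1$ and put $\Omega(\phi)=\{\xi\in\mathbb{T}^d:|\widehat\phi(\xi)|=1\}$. For $\xi_0\in\Omega(\phi)$ and $\xi$ near $0$, let $\Gamma_{\xi_0}(\xi)=\log(\widehat\phi(\xi_0+\xi)/\widehat\phi(\xi_0))$.

In one dimension, V. Thom\'ee \cite{Tho65} sorted the points of $\Omega(\phi)$ into two types, according to whether or not the first nonlinear Taylor coefficient of $\Gamma_{\xi_0}$ is purely imaginary. After work of P. Diaconis and L. Saloff-Coste \cite{DSC14}, local limit theorems for all finitely supported functions on $\Z$ were obtained by E. Randles and Saloff-Coste \cite{RSC15}. The $d$-dimensional versions of the two types come from \cite{RSC17,BR22,R23}.

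\begin{definition}\label{def:Types}
Let $\xi_0\in\Omega(\phi)$ and suppose that
\begin{equation*}
\Gamma_{\xi_0}(\xi)=i\alpha\cdot\xi-i\big(Q(\xi)+\widetilde Q(\xi)\big)-\big(R(\xi)+\widetilde R(\xi)\big),
\end{equation*}
where $\alpha\in\R^d$, $\widetilde Q$ and $\widetilde R$ are real-valued, $Q$ and $R$ are real polynomials without constant or linear terms, and $R(\xi)>0$ for $\xi\neq0$. Suppose also that $Q(t^E\xi)=tQ(\xi)$ and $R(t^E\xi)=t^\kappa R(\xi)$ for all $t>0$, where $E$ is a real matrix such that $t^E=\exp((\log t)E)\to0$ as $t\to0$.
\begin{enumerate}
\item If $\kappa=1$ and $\widetilde Q,\widetilde R=o(R)$ at $0$, then $\xi_0$ is of \textbf{positive homogeneous type}, and we put $P=R+iQ$.
\item If $\kappa>1$, $Q$ vanishes only at $0$, $\widetilde Q=o(|Q|)$ and $\widetilde R=o(R)$ at $0$, then $\xi_0$ is of \textbf{imaginary homogeneous type}, and we put $P=iQ$.
\end{enumerate}
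The vector $\alpha$ is the \textbf{drift} and $\mu=\tr E$ is the \textbf{homogeneous order} of $\xi_0$. We call $\phi$ \textbf{admissible} if every point of $\Omega(\phi)$ is of one of these types.
\end{definition}

\noindent The definition in \cite{R23} also places conditions on derivatives of $\widetilde Q$ and $\widetilde R$, which we shall not need. When several points are in play, we attach the point as a subscript. For admissible $\phi$, the points of $\Omega(\phi)$ are isolated and hence finite in number. We write $\Omega_i(\phi)$ for those of imaginary homogeneous type and set $\mu_\phi=\min_{\xi\in\Omega(\phi)}\mu_\xi$. The attractor belonging to $P$ is
\begin{equation}\label{eq:Attractor}
H_P^t(x)=\frac{1}{(2\pi)^d}\int_{\R^d}e^{-tP(\xi)}e^{-ix\cdot\xi}\,d\xi,\qquad t>0,
\end{equation}
understood as the Fourier transform of a tempered distribution. We will see that it is a smooth function.\\

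\noindent The case $\Omega_i(\phi)=\varnothing$ is well understood. A local limit theorem, uniform on $\Z^d$, was proved in \cite{RSC17}. For analytic $\widehat\phi$, expansions to all orders with Gaussian-type error are now available from L. Coeuret \cite{Co25} and J.-F. Coulombel and G. Faye \cite{CF24} when $d=1$, and from P. H. Alves, Randles and J. M. Valdovinos \cite{ARV26} for all $d$. These works exclude points of imaginary homogeneous type. For such points and $d>1$, the best result known to us is Theorem 3.8 of \cite{R23}. It assumes that
\begin{enumerate}[(i)]
\item $\mu_\xi<1$ for all $\xi\in\Omega_i(\phi)$,
\item the minimum $\mu_\phi$ is attained on $\Omega_i(\phi)$, and
\item all points of $\Omega_i(\phi)$ have the same drift,
\end{enumerate}
and it gives an error $o(n^{-\mu_\phi})$ on certain expanding compact sets. Section 6 of \cite{R23} asks whether (i) can be relaxed and when the approximation is uniform on $\Z^d$, suggesting that $\mu<1/2$ might suffice. It also leaves open the regularity of $H_{iQ}$ and conjectures that $H^1_{iQ}$ is bounded.\\

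\noindent Our answers involve one new exponent. By Lemma \ref{lem:NormalForm}, we may and always will take $E$ with $Ee_j=e_j/m_j$, for a basis $e_1,\dots,e_d$ of $\R^d$ and integers $2\leq m_1\leq\cdots\leq m_d$ that depend only on $P$. We call these integers the \textbf{indices} of the point. Thus $\mu=1/m_1+\cdots+1/m_d$. For a point of imaginary homogeneous type, define
\begin{equation}\label{eq:Beta}
\beta=\frac12+\frac1{m_2}+\frac1{m_3},
\end{equation}
where $1/m_j$ is omitted if $j>d$. For a point of positive homogeneous type, put $\beta=\infty$. If $d\leq3$, then $\mu\leq\beta$, with equality only when $P=iQ$ and $Q$ contains a quadratic term. Distance from the drift will be measured by
\begin{equation*}
\Lambda_{\xi_0}(n,x)=1+n\sum_{j=1}^d\abs{\left(\frac xn-\alpha\right)\cdot e_j}^{m_j/(m_j-1)}.
\end{equation*}
This quantity stays bounded on the sets used in \cite{R23}. When $\Omega(\phi)$ is a single point, our result reads as follows.

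\begin{theorem}\label{thm:Intro}
Let $\phi\in\mathcal{S}_d$ have $\Omega(\phi)=\{\xi_0\}$, where $\xi_0$ is of imaginary homogeneous type. There is $\epsilon>0$ for which the following is true of the approximation
\begin{equation}\label{eq:IntroLLT}
\phi^{(n)}(x)=\widehat\phi(\xi_0)^ne^{-ix\cdot\xi_0}H_{iQ}^n(x-n\alpha)+O(n^{-\mu-\epsilon}).
\end{equation}
\begin{enumerate}
\item For every value of $\mu$, it holds uniformly for those $x\in\Z^d$ with $\Lambda_{\xi_0}(n,x)\leq n^\epsilon$.
\item If $\mu<\beta$, it holds uniformly on $\Z^d$. This is so if $d\geq2$ and $\mu\leq1/2$, and also if $d\leq 3$ and $Q$ has no quadratic terms.
\item If $d\leq3$, the following are equivalent:
\begin{enumerate}[(a)]
\item \eqref{eq:IntroLLT} holds uniformly on $\Z^d$;
\item \eqref{eq:IntroLLT} holds uniformly on $\Z^d$ with error $o(n^{-\mu})$;
\item $H^1_{iQ}(y)\to0$ as $|y|\to\infty$.
\end{enumerate}
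If $d=2$, they fail exactly when $Q=c_1\xi_1^2+c_2\xi_2^m$ in some linear coordinates.
\end{enumerate}
\end{theorem}

\begin{example}
The two-dimensional example in the introduction of \cite{R23} has $\mu=3/4$ and
\begin{equation*}
Q(\eta,\gamma)=\frac1{96}(4\eta^2-\eta\gamma^2+\gamma^4)=\frac1{24}\left(\eta-\frac{\gamma^2}8\right)^2+\frac{5}{512}\gamma^4.
\end{equation*}
As $Q$ has nonzero parts of degrees $2$, $3$ and $4$, it is not of the exceptional form. Its local limit theorem is therefore uniform on $\Z^2$. In one dimension, a quadratic term in $Q$ always prevents this.
\end{example}

\noindent The general result, Theorem \ref{thm:Main}, covers every admissible $\phi$ and assumes none of (i), (ii) and (iii). Theorems \ref{thm:Attractor} and \ref{thm:SupNorm} show that $H_{iQ}^1$ is bounded and $\|\phi^{(n)}\|_\infty\asymp n^{-\mu}$ when $\mu\leq\beta$, and so always when $d\leq3$. The next theorem shows that $\beta$ cannot be increased.

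\begin{theorem}\label{thm:Sharp}
Let $d\geq3$, $k\geq2$ and $a\in\{1,2\}$ be integers with $ak$ even. There is a finitely supported $\phi:\Z^d\to\mathbb{C}$ such that $\Omega(\phi)=\{0\}$, the point $0$ is of imaginary homogeneous type with indices $(ak,2k,\dots,2k)$, and the following hold.
\begin{enumerate}
\item If $\mu\geq\beta$, then \eqref{eq:IntroLLT} is not uniform on $\Z^d$, even with error $o(n^{-\mu})$.
\item If $\mu>\beta$, then $H_{iQ}^1$ is unbounded and $\|\phi^{(n)}\|_\infty\asymp n^{-(\mu+\beta)/2}$.
\end{enumerate}
\end{theorem}

\noindent For instance, fix an even $m\geq4$ and consider all $\phi$ as in Theorem \ref{thm:Intro} for which $Q$ is elliptic of degree $m$, so that every index equals $m$. All of them obey a uniform local limit theorem if and only if $d\leq m/2+1$. All of them have $\|\phi^{(n)}\|_\infty\asymp n^{-d/m}$ if and only if $d\leq m/2+2$.\\

\noindent Let us comment on the method. Hypotheses (i)--(iii) are removed by a smooth dyadic decomposition, a standard device for higher-order Schr\"odinger equations. The uniform results are harder. Pointwise bounds for kernels such as $H_{iQ}$ usually assume a nondegenerate Hessian or a convex level set (see \cite{KAY12,ZYF04}), and we have neither. Our bounds must also survive the perturbation $\widetilde Q$. By a theorem of V. N. Karpushkin \cite{K84}, the decay of an oscillatory integral is stable under analytic perturbations in two variables, but A. N. Varchenko \cite{V76} showed that this fails in three. Splitting off nondegenerate directions in order to use stability in fewer variables is a familiar technique; see \cite{BCH23} for an application on lattices. The new step is Proposition \ref{prop:Key}. At the most degenerate critical points, it shows that the phase left after splitting is comparable to the restriction of the original polynomial to a hyperplane.\\

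\noindent Section \ref{sec:Attractor} contains the oscillatory integral estimates and the properties of the attractors. Section \ref{sec:LLT} proves Theorems \ref{thm:Main} and \ref{thm:Intro}, and Section \ref{sec:Sup} treats sup-norm estimates. The examples of Theorem \ref{thm:Sharp} are built in Section \ref{sec:Examples}. Section \ref{sec:Discussion} lists what remains open, and the appendix holds two elementary lemmas on homogeneity.\\

\noindent\textbf{Notation:} When a single point of $\Omega(\phi)$ is under study, we normalize $e_1,\dots,e_d$ to have determinant $\pm1$ and use the coordinates $\xi=\sum\xi_je_j$ for frequencies and $y_j=y\cdot e_j$ for positions. In them, $y\cdot\xi=\sum y_j\xi_j$, and both $E$ and its adjoint become $\diag(1/m_1,\dots,1/m_d)$, which we denote by $E$. The \textbf{weight} of $\xi^\gamma$ is $|\gamma:\mathbf{m}|=\sum\gamma_j/m_j$. We put
\begin{equation*}
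\rho(\xi)=\Big(\sum_j\xi_j^{2m_j}\Big)^{1/2},\qquad\nu(y)=\sum_j|y_j|^{m_j/(m_j-1)},\qquad\Lambda(y)=1+\nu(y).
\end{equation*}
Then $\rho(t^E\xi)=t\rho(\xi)$, $\nu(t^{I-E}y)=t\nu(y)$, $\Lambda(y)\leq C(1+|y|)^2$ and $\Lambda_{\xi_0}(n,x)=\Lambda(n^{-E}(x-n\alpha))$. For $u\in C_c^\infty(\R^d)$, let $\widehat u(y)=\int u(\xi)e^{iy\cdot\xi}\,d\xi$. The letter $L$ denotes an arbitrarily large exponent, on which the positive constants $c$ and $C$ may depend. When $\beta=\infty$, the expression $\Lambda^{\mu-\beta}$ stands for $\Lambda^{-L}$.

\section{The Attractors}\label{sec:Attractor}

\noindent We begin by recalling some known facts about perturbed oscillatory integrals.

\begin{definition}
A real-valued function $f$, analytic near $p\in\R^k$, has \textbf{stable exponent $b\geq0$ at $p$} if the following holds. For each real-valued $F(t,a)$, analytic near $(p,a_0)\in\R^k\times\R^l$ and with $F(\cdot,a_0)=f$, there are neighborhoods $U$ of $p$ and $V$ of $a_0$ and constants $C,N$ such that
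\begin{equation*}
\abs{\int e^{-i\lambda F(t,a)}u(t)\,dt}\leq C\lambda^{-b}\|u\|_{C^N}
\end{equation*}
for all $\lambda\geq1$, $a\in V$ and $u\in C_c^\infty(U)$.
\end{definition}

\noindent The property is unaffected by analytic changes of coordinates and by adding a constant to $f$, and it persists when $b$ is decreased.

\begin{lemma}\label{lem:Rules}
Let $f$ be real-valued and analytic near $p\in\R^k$.
\begin{enumerate}
\item If $\nabla f(p)\neq0$, then $f$ has every stable exponent at $p$.
\item If $k=1$ and $f^{(l)}(p)\neq0$ for some $l\geq2$, then $f$ has stable exponent $1/l$ at $p$.
\item If the restriction of $f$ to an affine subspace through $p$ has stable exponent $b$ at $p$, then so does $f$.
\item Write $t=(s,w)$ with $s\in\R^l$. Suppose that $\nabla_sf=0$ and $\partial_s^2f$ is invertible at $p=(s_0,w_0)$, and let $s(w)$ be the critical point of $f(\cdot,w)$ near $s_0$. If $g(w)=f(s(w),w)$ has stable exponent $b$ at $w_0$, then $f$ has stable exponent $l/2+b$ at $p$. When $l=k$, this holds with $b=0$.
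\end{enumerate}
\end{lemma}
\begin{proof}
The first item is integration by parts and the second is van der Corput's lemma \cite[Chapter VIII]{St93}. For the third, regard the transverse variables as further parameters and use Fubini's theorem. For the fourth, the Morse lemma with parameters replaces $s$ by a variable $s'$ in which $F=q(s')+G(w,a)$. Here $q$ is a fixed nondegenerate quadratic form and $G$ is analytic with $G(\cdot,a_0)=g$. By Plancherel's theorem, the $s'$-integral of $e^{-i\lambda q}$ against the new amplitude is a function of $w$ with $C^N$ norm at most $C\lambda^{-l/2}\|u\|_{C^{N+l+1}}$. Now apply the hypothesis to $G$.
\end{proof}

\noindent The only deep result we use is Karpushkin's theorem \cite{K84}, which is also stated in \cite[Section 2]{Gr11}. For an analytic phase in two variables, it says that the bound given by the oscillation index and its multiplicity at a point holds uniformly for all real perturbations that are holomorphic and sufficiently small on a fixed complex ball. The amplitudes are supported in a fixed neighborhood of the point and enter through a $C^N$ norm. We need it in the following form.

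\begin{proposition}[Karpushkin]\label{prop:Karpushkin}
Let $f$ be real-valued and analytic near $p\in\R^2$ and let $0<b<1$. The following are equivalent.
\begin{enumerate}[(a)]
\item $f$ has stable exponent $b$ at $p$.
\item For some neighborhood $U$ of $p$ and each $u\in C_c^\infty(U)$, $\int e^{-i\lambda f}u\,dt=O(\lambda^{-b})$ as $\lambda\to\infty$.
\item For some neighborhood $U$ of $p$, the set $\{t\in U:|f(t)-f(p)|\leq s\}$ has measure $O(s^b)$ as $s\to0$.
\end{enumerate}
If (b) holds with $o(\lambda^{-b})$, then $f$ has a stable exponent larger than $b$ at $p$.
\end{proposition}
\begin{proof}
We may assume that $f$ is nonconstant, $f(p)=0$ and $\nabla f(p)=0$. Karpushkin's theorem gives (b)$\Rightarrow$(a), and the converse is trivial.

For $u$ supported near $p$, the integrals $\int_{0<\pm f<s}u\,dt$ have termwise differentiable asymptotic expansions in the functions $s^a(\log s)^j$, $j\in\{0,1\}$. The exponents $a$ lie in finitely many arithmetic progressions that do not depend on $u$. Each such term contributes terms $\lambda^{-a}(\log\lambda)^{j'}$ with $j'\leq j$ to the expansion of the oscillatory integral (see \cite[Chapters 6 and 7]{AGV88} or \cite{Gr07}). This gives (c)$\Rightarrow$(b) and the final assertion.

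For (b)$\Rightarrow$(c), take $u\geq0$ equal to $1$ near $p$ and $\chi\in C_c^\infty(\R)$, $\chi\geq0$, equal to $1$ on $[-1,1]$. Fourier inversion gives $\int\chi(f/s)u\,dt\leq C\int|\widehat\chi(\tau)||\tau/s|^{-b}\,d\tau\leq Cs^b$.
\end{proof}

\begin{lemma}\label{lem:Plane}
Give $t_1$ and $t_2$ the weights $1/k_1$ and $1/k_2$. Let $p$ be a real polynomial on $\R^2$ whose terms have weight at most $1$ and whose part $q$ of weight $1$ vanishes only at $0$. If $0<b<1$ and $b\leq1/k_1+1/k_2$, then $p$ satisfies condition (c) of Proposition \ref{prop:Karpushkin} at $0$.
\end{lemma}
\begin{proof}
By homogeneity, $\{|q|\leq s\}$ has measure $cs^{1/k_1+1/k_2}$. Hence $q$ has stable exponent $b$ at $0$. Apply this to the family of all real polynomials with terms of weight at most $1$. The members $p_r(t)=rp(r^{-1/k_1}t_1,r^{-1/k_2}t_2)$ of this family tend to $q$ as $r\to0$. So, for a fixed small $r$, $p_r$ satisfies (b) at $0$, and therefore (c). Undoing the dilation gives (c) for $p$.
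\end{proof}

\noindent For the rest of the section, $P$ is a polynomial of one of the two kinds in Definition \ref{def:Types}. The next proposition is the source of the exponent \eqref{eq:Beta}.

\begin{proposition}\label{prop:Key}
Let $P=iQ$. For all $v\in\R^d$ and $\zeta\neq0$, the function $Q(\xi)+v\cdot\xi$ has stable exponent $\beta$ at $\zeta$.
\end{proposition}
\begin{proof}
Put $h=\nabla Q(\zeta)$. By Item 1 of Lemma \ref{lem:Rules}, we may assume that $v=-h$ and study
\begin{equation*}
f(\xi)=Q(\xi)-Q(\zeta)-h\cdot(\xi-\zeta).
\end{equation*}
Let $M$ be the Hessian of $Q$ at $\zeta$ and let $z=E\zeta$. Euler's identity $E\xi\cdot\nabla Q(\xi)=Q(\xi)$ gives $z\cdot h=Q(\zeta)\neq0$. Differentiating the identity gives $Mz=(I-E)h\neq0$. In particular $M\neq0$, which settles the case $d=1$. From now on $d\geq2$, so the indices are even.

Suppose first that $d\geq3$ and $m_2=2$. Restrict $f$ to $\zeta+\operatorname{span}(e_1,e_2,e_3)$ and write $s=(\xi_1,\xi_2)$ and $w=\xi_3$. The restriction has the form $q(s)+s\cdot l(w)+l_0(w)$, where $q$ is a definite quadratic form, $\deg l\leq m_3/2$ and $\deg l_0\leq m_3$. Its critical value in $s$ is a polynomial $g(w)$ of degree at most $m_3$. The coefficient of $w^{m_3}$ is the critical value of $s\mapsto Q(s,1,0,\dots,0)$, which is not zero. Items 2, 4 and 3 of Lemma \ref{lem:Rules} now give the stable exponent $1+1/m_3=\beta$.

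In all other cases $\beta\leq1$. If $M$ has rank at least $2$, then $f$ has a nondegenerate critical point on some plane through $\zeta$, and so it has stable exponent $1$.

It remains to treat the case in which $M$ has rank $1$. Since $M$ is symmetric and $Mz\neq0$, we have $z\cdot Mz\neq0$. Euler's identity and $Q(\zeta)=h\cdot E\zeta$ give
\begin{equation}\label{eq:Euler}
E\xi\cdot\nabla f(\xi)-f(\xi)=(I-E)h\cdot(\xi-\zeta)=Mz\cdot(\xi-\zeta).
\end{equation}
Let $\Pi$ be the hyperplane on which the right side vanishes. As $z$ is transverse to $\Pi$, the map $(s,w)\mapsto e^{sE}w$ on $\R\times\Pi$ provides analytic coordinates near $\zeta$. Put $\Phi(s,w)=f(e^{sE}w)$. By \eqref{eq:Euler} and $\nabla f(\zeta)=0$,
\begin{equation*}
\Phi(0,w)=\partial_s\Phi(0,w)=f(w)\qquad\text{and}\qquad\partial_s^2\Phi(0,\zeta)=z\cdot Mz\neq0.
\end{equation*}
By the mean value theorem, the critical point of $\Phi(\cdot,w)$ satisfies $|s(w)|\leq C|f(w)|$. Taylor's formula then shows that $g(w)=\Phi(s(w),w)=f(w)+O(f(w)^2)$. Hence
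\begin{equation}\label{eq:Comparable}
\tfrac12|f(w)|\leq|g(w)|\leq2|f(w)|\qquad\text{for $w\in\Pi$ near $\zeta$}.
\end{equation}
By Item 4 of Lemma \ref{lem:Rules}, it is enough to prove that $g$ has stable exponent $\beta-1/2$ at $\zeta$.

If $d=2$, then $\Pi$ is a line. On it, $f$ is a nonconstant polynomial of degree at most $m_2$; it is nonconstant because $|Q(\xi)|\geq c|\xi|^2$ for large $\xi$. Thus $f|_\Pi$ vanishes at $\zeta$ to order at most $m_2$. By \eqref{eq:Comparable}, so does $g$, and it has stable exponent $1/m_2$.

If $d\geq3$, then $\Pi-\zeta$ contains a two-dimensional subspace of $\operatorname{span}(e_1,e_2,e_3)$. Gaussian elimination gives a basis $u_1,u_2$ of this subspace and indices $j_1<j_2\leq3$ such that
\begin{equation*}
u_l\in e_{j_l}+\operatorname{span}(e_j:j<j_l),\qquad l=1,2.
\end{equation*}
Let $u_l'$ be the component of $u_l$ in the eigenspace of $E$ containing $e_{j_l}$. The vectors $u_1'$ and $u_2'$ are still independent. Give $t_l$ the weight $1/m_{j_l}$. The variable $t_l$ occurs in the $j$th coordinate of $\zeta+t_1u_1+t_2u_2$ only if $j\leq j_l$. So this coordinate has terms of weight at most $1/m_j$, and its part of weight $1/m_j$ is the $j$th coordinate of $t_1u_1'+t_2u_2'$. Consequently,
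\begin{equation*}
f(\zeta+t_1u_1+t_2u_2)=Q(t_1u_1'+t_2u_2')+\text{terms of weight less than }1,
\end{equation*}
and the leading part vanishes only at $t=0$. Let $b=1/m_2+1/m_3$. Then $b\leq1/m_{j_1}+1/m_{j_2}$, and $b\leq1/2$ because $m_2\geq4$. By Lemma \ref{lem:Plane} and \eqref{eq:Comparable}, the function $g(\zeta+t_1u_1+t_2u_2)$ satisfies condition (c) of Proposition \ref{prop:Karpushkin} at $0$. It therefore has stable exponent $b$, and so does $g$ by Item 3 of Lemma \ref{lem:Rules}.
\end{proof}

\noindent We now pass from points to the shell $\mathcal{A}=\{\xi:1/2\leq\rho(\xi)\leq2\}$. For $\lambda\geq1$ and $y\in\R^d$, let
\begin{equation*}
\omega_\lambda(y)=\lambda^{\mu-\beta}\,\mathbf{1}_{\{\lambda/B\leq\nu(y)\leq B\lambda\}}+(\lambda+\nu(y))^{-L},
\end{equation*}
where $B$ is the constant of the next lemma. The first term is omitted when $\beta=\infty$.

\begin{lemma}\label{lem:Shell}
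Let $P=iQ$ and $J\geq\deg Q$. There are $B>1$ and a neighborhood $\mathcal{V}$ of $Q$ in the space of real polynomials of degree at most $J$ with the following property. For each $L$, there are $C$ and $N$ such that
\begin{equation*}
\abs{\lambda^\mu\int e^{-i\lambda S(\xi)-i\lambda^Ey\cdot\xi}u(\xi)\,d\xi}\leq C\|u\|_{C^N}\,\omega_\lambda(y)
\end{equation*}
for all $S\in\mathcal{V}$, $\lambda\geq1$, $y\in\R^d$ and smooth $u$ supported in $\mathcal{A}$.
\end{lemma}
\begin{proof}
With $v=\lambda^{E-I}y$, the phase is $\lambda(S(\xi)+v\cdot\xi)$ and $\nu(v)=\nu(y)/\lambda$. By Euler's identity, $\nabla Q$ does not vanish on $\mathcal{A}$. So, for large $B$ and small $\mathcal{V}$, we have $|\nabla S+v|\geq c(1+|v|)$ on $\mathcal{A}$ whenever $\nu(v)\notin[1/B,B]$. For such $v$, integrating by parts $N$ times gives the bound $C\lambda^\mu(\lambda(1+|v|))^{-N}\|u\|_{C^N}$. This suffices, because
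\begin{equation*}
\lambda^2(1+|v|)^2\geq c\lambda(1+\nu(v))=c(\lambda+\nu(y)).
\end{equation*}
Next, fix $v_0$ with $\nu(v_0)\in[1/B,B]$. At each point of $\mathcal{A}$, apply Proposition \ref{prop:Key} to the family $S(\xi)+v\cdot\xi$, whose parameter is $(S,v)$. A finite partition of unity bounds the integral by $C\lambda^{-\beta}\|u\|_{C^N}$ for $(S,v)$ near $(Q,v_0)$. Finally, cover the compact set of all such $v_0$ by finitely many of these neighborhoods and shrink $\mathcal{V}$ accordingly.
\end{proof}

\noindent Near the origin, and for points of positive homogeneous type, a simpler estimate will do. If $u$ is smooth and supported in $\{\rho\leq2\}$ and $\lambda\geq1$, then integration by parts and $|\lambda^Ey|\geq|y|$ give
\begin{equation}\label{eq:Simple}
\abs{\lambda^\mu\int e^{-i\lambda^Ey\cdot\xi}u(\xi)\,d\xi}\leq C\lambda^\mu\|u\|_{C^N}\Lambda(y)^{-L}\leq C\lambda^{\mu+L}\|u\|_{C^N}\,\omega_\lambda(y).
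\end{equation}

\begin{theorem}\label{thm:Attractor}
The distribution \eqref{eq:Attractor} is a smooth function on $(0,\infty)\times\R^d$. It solves $\partial_tH_P+P(i\partial_x)H_P=0$ and satisfies $H_P^t(x)=t^{-\mu}H_P^1(t^{-E}x)$. For each multi-index $\gamma$,
\begin{equation}\label{eq:AttractorBound}
\abs{\partial^\gamma H_P^1(y)}\leq C_\gamma\,\Lambda(y)^{\mu-\beta+|\gamma:\mathbf{m}|}.
\end{equation}
In particular, $H_P^1$ is bounded if $\mu\leq\beta$, and hence whenever $d\leq3$. If $P=iQ$ and $\mu<1$, then $H_P$ agrees with the renormalized integral of \cite{R23}.
\end{theorem}
\begin{proof}
Fix a smooth $\theta:\R\to[0,1]$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $\lambda$ run through $1,2,4,\dots$. Put $\psi_1=\theta(\rho)$ and, for $\lambda\geq2$, put $\psi_\lambda=\theta(\rho)-\theta(2\rho)$, which is supported in $\mathcal{A}$. Then
\begin{equation}\label{eq:Partition}
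\sum_{\lambda\leq\lambda'}\psi_\lambda(\lambda^{-E}\xi)=\theta(\rho(\xi)/\lambda')
\end{equation}
for each dyadic $\lambda'$. Hence $(2\pi)^dH_P^1=\sum_\lambda h_\lambda$ as tempered distributions, where
\begin{equation*}
h_\lambda(y)=\lambda^\mu\int e^{-\lambda P(\xi)-i\lambda^Ey\cdot\xi}\psi_\lambda(\xi)\,d\xi.
\end{equation*}
We claim that $|\partial^\gamma h_\lambda|\leq C\lambda^{|\gamma:\mathbf{m}|}\omega_\lambda$. For $P=iQ$ and $\lambda\geq2$, this is Lemma \ref{lem:Shell}. Otherwise it follows from \eqref{eq:Simple}, since $\|e^{-\lambda P}\psi_\lambda\|_{C^N}\leq Ce^{-c\lambda}$ in those cases.

For a given $y$, the first term of $\omega_\lambda(y)$ is present for boundedly many $\lambda$, and all of these are comparable to $\Lambda(y)$. So the series and its derivatives converge locally uniformly, and summing gives \eqref{eq:AttractorBound}. The scaling identity holds for distributions by a change of variables, and it yields smoothness in $(t,x)$. The differential equation holds for distributions and hence classically.

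When $\mu<1$, the attractor of \cite{R23} is the locally uniform limit, as $\tau\to\infty$, of the integral \eqref{eq:Attractor} restricted to $\{|Q|<\tau\}$. These restricted integrals converge to $H_{iQ}^t$ as distributions, so the two definitions agree.
\end{proof}

\section{Local Limit Theorems}\label{sec:LLT}

\noindent Throughout this section $\phi$ is admissible. We first study the contribution to \eqref{eq:Inversion} of a single point $\xi_0\in\Omega(\phi)$, of either type.

Put $G(\xi)=i\alpha\cdot\xi-\Gamma_{\xi_0}(\xi)$. By Lemma \ref{lem:Taylor}, $G-P$ has no Taylor terms of weight at most $1$. Fix any $\delta\in(0,1]$ such that it has none of weight less than $1+\delta$. Let $T$ be the sum of the Taylor terms of $\Im G$ of weight less than $\kappa$. It is a real polynomial, equal to $0$ for a point of positive homogeneous type. For small $r>0$, set
\begin{equation*}
T_r(\xi)=\frac{T(r^E\xi)}{r},\qquad W_r(\xi)=\frac{(G-iT)(r^E\xi)}{r^\kappa},\qquad V_r(\xi)=\frac{(G-P)(r^E\xi)}{r^{1+\delta}}.
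\end{equation*}
By Lemma \ref{lem:Taylor}, as $r\to0$ the functions $W_r$ and $V_r$ stay bounded in $C^N(\{\rho\leq2\})$ for every $N$, and $\Re W_r\to R$ uniformly on that set. For a point of imaginary homogeneous type, $T_r\to Q$.

Choose $r_0>0$ so small that, for $r\leq r_0$, these bounds hold, $\Re W_r\geq c$ on $\mathcal{A}$ and, in the imaginary case, $T_r$ lies in the set $\mathcal{V}$ of Lemma \ref{lem:Shell} with $J=\deg T$. We also require that the sets $\xi_0+\{\rho\leq2r_0\}$ belonging to the various points of $\Omega(\phi)$ embed disjointly in $\mathbb{T}^d$. For large $n$, let $\lambda_n$ be the largest power of $2$ not exceeding $r_0n$ and define
\begin{equation*}
F_n(y)=F_{\xi_0,n}(y)=\frac1{(2\pi)^d}\int e^{-nG(n^{-E}\xi)-iy\cdot\xi}\,\theta(\rho(\xi)/\lambda_n)\,d\xi.
\end{equation*}
The cutoff $\theta(n\rho/\lambda_n)$ equals $1$ on $\{\rho\leq r_0/2\}$ and is supported in $\{\rho\leq2r_0\}$. Insert its translates into \eqref{eq:Inversion} and rescale. Since $|\widehat\phi|\leq e^{-c}$ outside a fixed neighborhood of $\Omega(\phi)$, we get
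\begin{equation}\label{eq:Decomposition}
\phi^{(n)}(x)=\sum_{\xi\in\Omega(\phi)}\widehat\phi(\xi)^ne^{-ix\cdot\xi}\,n^{-\mu_\xi}F_{\xi,n}\big(n^{-E_\xi}(x-n\alpha_\xi)\big)+O(e^{-cn})
\end{equation}
uniformly on $\Z^d$, where each term is written in the coordinates of its own point.

\begin{lemma}\label{lem:Local}
For all large $n$ and all $y\in\R^d$, with $\Lambda=\Lambda(y)$,
\begin{align}
|F_n(y)|&\leq C\Lambda^{\mu-\beta}\exp(-cn^{1-\kappa}\Lambda^\kappa)+C\Lambda^{-L},\label{eq:Size}\\
|F_n(y)-H_P^1(y)|&\leq C\Lambda^{\mu-\beta}\min\{1,n^{-\delta}\Lambda^{1+\delta}\}.\label{eq:Error}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:Partition}, $(2\pi)^dF_n=\sum_\lambda f_\lambda$, where $f_\lambda=0$ for $\lambda>\lambda_n$ and
\begin{equation*}
f_\lambda(y)=\lambda^\mu\int e^{-nG(r^E\xi)-i\lambda^Ey\cdot\xi}\psi_\lambda(\xi)\,d\xi,\qquad r=\lambda/n,
\end{equation*}
for $\lambda\leq\lambda_n$. With $\tau=n^{1-\kappa}\lambda^\kappa$ and $s=n^{-\delta}\lambda^{1+\delta}$, the exponent can be written in two ways:
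\begin{equation}\label{eq:TwoWays}
nG(r^E\xi)=i\lambda T_r(\xi)+\tau W_r(\xi)=\lambda P(\xi)+sV_r(\xi).
\end{equation}
Use the first, with amplitude $u=e^{-\tau W_r}\psi_\lambda$. We have $\|u\|_{C^N}\leq Ce^{-c\tau}$, since $\Re W_r\geq c$ on the support when $\lambda\geq2$, and $\tau\leq1$ when $\lambda=1$. If $P=iQ$ and $\lambda\geq2$, apply Lemma \ref{lem:Shell} with $S=T_r$. If $\lambda=1$, apply \eqref{eq:Simple} to $e^{-iT_r}u$. For a point of positive homogeneous type, $T_r=0$ and $\tau=\lambda$, and \eqref{eq:Simple} again applies. In all cases,
\begin{equation}\label{eq:Piece}
|f_\lambda(y)|\leq Ce^{-c\tau}\omega_\lambda(y).
\end{equation}
Summing over $\lambda$ as in the proof of Theorem \ref{thm:Attractor} gives \eqref{eq:Size}.

Now suppose that $s\leq1$. Then $\lambda\leq\sqrt n\leq\lambda_n$. By the second expression in \eqref{eq:TwoWays}, $f_\lambda-h_\lambda$ is the integral defining $h_\lambda$ with $\psi_\lambda$ replaced by $(e^{-sV_r}-1)\psi_\lambda$, a function whose $C^N$ norm is at most $Cs$. Hence $|f_\lambda-h_\lambda|\leq Cs\,\omega_\lambda$. For $s>1$ we use \eqref{eq:Piece} and $|h_\lambda|\leq C\omega_\lambda$. Thus
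\begin{equation*}
|F_n(y)-H_P^1(y)|\leq C\sum_\lambda\min\{1,n^{-\delta}\lambda^{1+\delta}\}\,\omega_\lambda(y).
\end{equation*}
The first term of $\omega_\lambda$ contributes at most the right side of \eqref{eq:Error}. The second contributes at most $Cn^{-\delta}\Lambda^{3-L}$, which obeys the same bound when $L$ is large.
\end{proof}

\noindent Maximizing \eqref{eq:Size} over $\Lambda\geq1$ shows that
\begin{equation}\label{eq:Sigma}
n^{-\mu_\xi}\|F_{\xi,n}\|_\infty\leq Cn^{-\sigma_\xi},\qquad\text{where}\quad
\sigma_\xi=\begin{cases}\mu_\xi&\text{if }\mu_\xi\leq\beta_\xi,\\ \beta_\xi+(\mu_\xi-\beta_\xi)/\kappa_\xi&\text{if }\mu_\xi>\beta_\xi.\end{cases}
\end{equation}
We can now state the main theorem. Put $\beta_\phi=\min_{\xi\in\Omega(\phi)}\beta_\xi$.

\begin{theorem}\label{thm:Main}
For every admissible $\phi\in\mathcal{S}_d$, there is $\epsilon>0$ for which the following hold.
\begin{enumerate}
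\item Let $\alpha$ be the drift of a point of $\Omega(\phi)$, and let $\mu(\alpha)$ be the least homogeneous order among the points with this drift. Then
\begin{equation*}
\phi^{(n)}(x)=\sum_{\substack{\xi\in\Omega(\phi)\\ \alpha_\xi=\alpha,\ \mu_\xi=\mu(\alpha)}}\widehat\phi(\xi)^ne^{-ix\cdot\xi}H^n_{P_\xi}(x-n\alpha)+O(n^{-\mu(\alpha)-\epsilon})
\end{equation*}
uniformly for those $x\in\Z^d$ such that $|x-n\alpha|\leq\epsilon n$ and $\Lambda_\xi(n,x)\leq n^\epsilon$ for each $\xi\in\Omega_i(\phi)$ with drift $\alpha$.
\item If $\mu_\phi<\beta_\phi$, then
\begin{equation*}
\phi^{(n)}(x)=\sum_{\substack{\xi\in\Omega(\phi)\\ \mu_\xi=\mu_\phi}}\widehat\phi(\xi)^ne^{-ix\cdot\xi}H^n_{P_\xi}(x-n\alpha_\xi)+O(n^{-\mu_\phi-\epsilon})
\end{equation*}
uniformly on $\Z^d$. The hypothesis holds if $d\geq2$ and $\mu_\phi\leq1/2$. It also holds if $d\leq3$ and no $Q_\xi$ with $\xi\in\Omega_i(\phi)$ has a quadratic term.
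\end{enumerate}
\end{theorem}
\begin{proof}
We estimate the terms of \eqref{eq:Decomposition} one at a time, writing $y=n^{-E_\xi}(x-n\alpha_\xi)$ and recalling that $H_{P_\xi}^n(x-n\alpha_\xi)=n^{-\mu_\xi}H^1_{P_\xi}(y)$.

For Item 1, take $2\epsilon$ less than the distance between any two distinct drifts. If $\alpha_\xi\neq\alpha$, then $|x/n-\alpha_\xi|\geq\epsilon$ and so $\Lambda(y)\geq cn$. Then $n^{1-\kappa}\Lambda^\kappa\geq c\Lambda$, and \eqref{eq:Size} gives $F_{\xi,n}(y)=O(n^{-L})$. If $\alpha_\xi=\alpha$, Lemma \ref{lem:Local} gives
\begin{equation*}
|F_{\xi,n}(y)-H_{P_\xi}^1(y)|\leq Cn^{-\delta_\xi+\epsilon(\mu_\xi+2)}\qquad\text{and}\qquad|F_{\xi,n}(y)|\leq Cn^{\epsilon\mu_\xi}.
\end{equation*}
For points of positive homogeneous type this needs no restriction on $\Lambda(y)$. We use the first bound when $\mu_\xi=\mu(\alpha)$ and the second when $\mu_\xi>\mu(\alpha)$. It suffices to have $\epsilon(\mu_\xi+3)\leq\delta_\xi$ in the first case and $\epsilon(\mu_\xi+1)\leq\mu_\xi-\mu(\alpha)$ in the second.

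For Item 2, if $\mu_\xi>\mu_\phi$, then $\sigma_\xi\geq\min\{\mu_\xi,\beta_\xi\}>\mu_\phi$, so \eqref{eq:Sigma} places this term in the error. If $\mu_\xi=\mu_\phi$, then $\mu_\xi<\beta_\xi$ and we can choose $\vartheta\in(0,1]$ with $(1+\delta_\xi)\vartheta\leq\beta_\xi-\mu_\xi$. As $\min\{1,s\}\leq s^\vartheta$, the estimate \eqref{eq:Error} gives $\|F_{\xi,n}-H_{P_\xi}^1\|_\infty\leq Cn^{-\delta_\xi\vartheta}$.

Finally, if $d\geq2$, then every $\beta_\xi$ exceeds $1/2$. If $d\leq3$ and $Q_\xi$ has no quadratic term, then $m_1>2$ and $\mu_\phi\leq\mu_\xi<\beta_\xi$.
\end{proof}

\begin{remark}
Theorem \ref{thm:Main} contains Theorem 3.8 of \cite{R23}. If $\Omega_i(\phi)$ is empty, Item 2 applies. Otherwise, hypotheses (ii) and (iii) give $\mu(\alpha)=\mu_\phi$ for the common drift $\alpha$ of $\Omega_i(\phi)$. For each $\xi\in\Omega_i(\phi)$, the sets used in \cite{R23} lie in $n\alpha+n^{E'^*}(K)$, where $K$ is compact and $Q_\xi$ is homogeneous with respect to $E'$. The matrices $n^{E'}n^{-E_\xi}$ preserve $Q_\xi$ and so are bounded. Hence $\Lambda_\xi(n,x)=O(1)$ and $|x-n\alpha|=O(\sqrt n)$ on these sets, and Item 1 applies. Attractors of positive homogeneous type with other drifts are $O(n^{-L})$ there, by \eqref{eq:AttractorBound}.
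\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:Intro}]
Items 1 and 2 are special cases of Theorem \ref{thm:Main}. Let $d\leq3$ and write $H=H^1_{iQ}$. Clearly (a) implies (b).

Assume (b) and fix $0<\eta<1$. Given a large $y$, let $n=\lceil\Lambda(y)/\eta\rceil$, choose $x\in\Z^d$ nearest to $n\alpha+n^Ey$, and put $y'=n^{-E}(x-n\alpha)$. Then $|y_j'-y_j|\leq Cn^{-1/m_j}$. Since $\mu\leq\beta$, \eqref{eq:AttractorBound} gives
\begin{equation*}
|H(y)-H(y')|\leq C\sum_j(\Lambda(y)/n)^{1/m_j}\leq C\eta^{1/m_d}.
\end{equation*}
Let $|y|\to\infty$. By (b) and \eqref{eq:Decomposition}, $H(y')-F_n(y')\to0$. Since $\Lambda(y')\geq c\eta n$, \eqref{eq:Size} gives $F_n(y')\to0$. Thus $\limsup|H(y)|\leq C\eta^{1/m_d}$ with $C$ independent of $\eta$, and (c) follows.

It remains to prove that (c) implies (a), along with the statement about $d=2$. If $m_1>2$, then (a) holds by Item 2 and $Q$ is not of the exceptional form. If $Q$ is a quadratic form, then $|H|$ is a positive constant and (c) fails. If $d=2$ and $Q=c_1\xi_1^2+c_2\xi_2^m$, then $|H|$ does not depend on $y_1$ and is not identically zero, so (c) fails again. We set these cases aside. Thus $d\in\{2,3\}$ and $2=m_1<m_d$.

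Write $\xi=(\xi_1,w)$ and complete the square: $Q=c_1(\xi_1+A(w))^2+Q_0(w)$. In the coordinates $s=\xi_1+A(w)$ and $w$,
\begin{equation}\label{eq:Split}
Q(\xi)+v\cdot\xi=c_1s^2+v_1s+g_v(w),\qquad g_v(w)=Q_0(w)-v_1A(w)+v'\cdot w,
\end{equation}
where $v=(v_1,v')$. We claim that, for $v\neq0$, the function $g_v$ has at each point a stable exponent larger than $\mu-1/2$, provided that either $d=2$ or (c) holds.

If $d=2$, then $g_v(w)=c_2w^{2k}-av_1w^k+v_2w$ with $k\geq2$ and $a,c_2\neq0$. Its derivative of order $2k-1$ vanishes only at $w=0$, and there the derivatives of orders $1$ and $k$ do not both vanish. So $g_v$ has stable exponent $1/(2k-1)>1/(2k)=\mu-1/2$ everywhere.

If $d=3$ and (c) holds, then for $u\in C_c^\infty(\R^3)$,
\begin{equation*}
\tau^\mu\int e^{-i\tau(Q(\xi)+v\cdot\xi)}u(\xi)\,d\xi=\int H(\tau^{I-E}v+\tau^{-E}z)\,\widehat u(z)\,dz.
\end{equation*}
The right side tends to $0$ as $\tau\to\infty$ by dominated convergence. Take $u=u_1(s)u_2(w)$ with $u_1=1$ near $-v_1/(2c_1)$. By \eqref{eq:Split} the integral on the left factors, and the $s$-integral has modulus asymptotic to $c\tau^{-1/2}$. Hence $\int e^{-i\tau g_v}u_2\,dw=o(\tau^{-(\mu-1/2)})$ for every $u_2\in C_c^\infty(\R^2)$. Since $0<\mu-1/2<1$, the claim follows from the last assertion of Proposition \ref{prop:Karpushkin}.

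By the claim and Lemma \ref{lem:Rules}, for $v\neq0$ the function $Q(\xi)+v\cdot\xi$ has at each point a stable exponent larger than $\mu$. The covering in the proof of Lemma \ref{lem:Shell} uses finitely many of these exponents. So that lemma holds, for $J=\deg T$, with $\beta$ replaced by some $b>\mu$. The number $\beta$ enters Lemma \ref{lem:Local} and Item 2 of Theorem \ref{thm:Main} only through Lemma \ref{lem:Shell}. They therefore hold with $b$ in place of $\beta$, which gives (a).
\end{proof}

\section{Sup-norm Type Estimates}\label{sec:Sup}

\noindent When $\Omega_i(\phi)$ is nonempty, the upper bounds of \cite{BR22} and \cite{R23} are confined to fixed or expanding compact sets. The following estimate holds on the whole lattice. For $\Omega_i(\phi)=\varnothing$ it is due to \cite{RSC17}, and for $d=1$ to \cite{RSC15}.

\begin{theorem}\label{thm:SupNorm}
Let $\phi\in\mathcal{S}_d$ be admissible and let $\sigma_\phi$ be the least of the numbers $\sigma_\xi$ in \eqref{eq:Sigma}. Then
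\begin{equation*}
cn^{-\mu_\phi}\leq\|\phi^{(n)}\|_\infty\leq Cn^{-\sigma_\phi}
\end{equation*}
for all $n\geq1$. In particular, $\|\phi^{(n)}\|_\infty\asymp n^{-\mu_\phi}$ if $\mu_\phi\leq\beta_\phi$, and hence for every admissible $\phi$ when $d\leq3$.
\end{theorem}
\begin{proof}
No $\phi^{(n)}$ vanishes identically, so it is enough to consider large $n$. The upper bound follows from \eqref{eq:Decomposition} and \eqref{eq:Sigma}. If $\mu_\phi\leq\beta_\phi$, then $\sigma_\xi\geq\min\{\mu_\xi,\beta_\xi\}\geq\mu_\phi$ for all $\xi$.

For the lower bound, work at a point $\xi_0$ of order $\mu_\phi$ and let $u=e^P\psi_1$. Expanding $\widehat\phi^{\,n}$ in its Fourier series gives
\begin{equation*}
\sum_{x\in\Z^d}\phi^{(n)}(x)e^{ix\cdot\xi_0}\,\widehat u\big(n^{-E}(x-n\alpha)\big)=\widehat\phi(\xi_0)^n\int e^{-nG(n^{-E}\xi)}u(\xi)\,d\xi.
\end{equation*}
The modulus of the right side tends to $\int\psi_1\,d\xi>0$. On the left, $|\widehat u(y)|\leq C(1+|y|)^{-d-1}$ and the matrices $n^{-E}$ are bounded. Comparison with an integral therefore bounds the left side by $Cn^{\mu_\phi}\|\phi^{(n)}\|_\infty$.
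\end{proof}

\section{Examples}\label{sec:Examples}

\noindent In this section $e_1,\dots,e_d$ is the standard basis. We first show that every positive $Q$ of the kind we consider comes from a finitely supported function.

\begin{lemma}\label{lem:Realize}
Let $Q$ be a real polynomial, positive away from $0$, whose terms have weight $1$ for the indices $m_1\leq\cdots\leq m_d$. There is a finitely supported $\phi$ with $\Omega(\phi)=\{0\}$ for which $0$ is of imaginary homogeneous type with polynomial $Q$, drift $0$ and $\kappa=2$. In Lemma \ref{lem:Local} one may take $\delta=1$.
\end{lemma}
\begin{proof}
Composing a Taylor polynomial of $\arcsin$ with $\sin$ gives a real trigonometric polynomial $p(t)=t+O(t^{m_d+1})$. Put
\begin{equation*}
S(\xi)=Q(p(\xi_1),\dots,p(\xi_d)),\qquad U(\xi)=\sum_j(2-2\cos\xi_j)^{m_j},\qquad X=S^2+U.
\end{equation*}
Take a positive integer $M$ with $M^2\geq\max X$ and define $\phi$ by $\widehat\phi=(1-iS/M-X/M^2)^M$. We have $\widehat\phi(0)=1$ and
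\begin{equation*}
\abs{1-\frac{iS}M-\frac X{M^2}}^2=1-\frac{2X}{M^2}+\frac{X^2}{M^4}+\frac{S^2}{M^2}\leq1-\frac U{M^2},
\end{equation*}
so $\Omega(\phi)=\{0\}$. Up to terms of weight at least $3$, $-\log\widehat\phi$ equals $iS+(S^2/2+U)/M$, and $S-Q$ has only terms of weight at least $2$. The assertions follow, with $R=(Q^2/2+\sum\xi_j^{2m_j})/M$.
\end{proof}

\noindent Let $d$, $k$ and $a$ be as in Theorem \ref{thm:Sharp}. Write $\xi=(\xi_1,\xi')$ and consider
\begin{equation}\label{eq:BadQ}
Q(\xi)=\xi_1^{ak}+\tfrac12\left(|\xi'|^2-\xi_1^a\right)^k.
\end{equation}
This is positive away from $0$. That is clear for even $k$. For odd $k$ we have $a=2$, so $Q\geq\xi_1^{2k}/2$, while $Q(0,\xi')=|\xi'|^{2k}/2$. The indices are $(ak,2k,\dots,2k)$, and so
\begin{equation*}
\mu=\frac1{ak}+\frac{d-1}{2k}\qquad\text{and}\qquad\beta=\frac12+\frac1k.
\end{equation*}
The gradient of $Q$ is constant along a sphere of dimension $d-2$. For this reason, adding variables raises $\mu$ without improving the decay of the oscillatory integral.

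\begin{lemma}\label{lem:Ray}
For the polynomial \eqref{eq:BadQ}, let $y(\tau)=-m_1\tau^{1-1/m_1}e_1$. There is $c_0>0$ such that $|H_{iQ}^1(y(\tau))|\sim c_0\tau^{\mu-\beta}$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
Note that $\nu(y(\tau))$ is a constant multiple of $\tau$. Begin the dyadic decomposition in the proof of Theorem \ref{thm:Attractor} at the scale $K\tau$ instead of $1$, where $K$ is a large constant. By Lemma \ref{lem:Shell}, the shells $\lambda=2^jK\tau$ with $j\geq1$ contribute $O(\tau^{-L})$ in total. Rescaling the remaining piece gives
\begin{equation*}
(2\pi)^dH_{iQ}^1(y(\tau))=\tau^\mu\int e^{-i\tau(Q(\xi)-m_1\xi_1)}\theta(\rho(\xi)/K)\,d\xi+O(\tau^{-L}).
\end{equation*}
Put $w=|\xi'|^2-\xi_1^a$. Since $\nabla_{\xi'}Q=kw^{k-1}\xi'$, every critical point of the phase has $w=0$ or $\xi'=0$. Those with $w=0$ form the sphere $\{\xi_1=1,\ |\xi'|=1\}$. On the axis $\xi'=0$ we have $Q=(1+(-1)^k/2)\xi_1^{m_1}$, so there is exactly one critical point there. It has $\xi_1>0$, and its Hessian is diagonal and invertible. It contributes $O(\tau^{-d/2})=o(\tau^{-\beta})$ to the integral. We take $K$ so large that the cutoff equals $1$ near all critical points.

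Near the sphere, use the coordinates $\xi_1$, $w$ and $\xi'/|\xi'|$. The Jacobian is smooth and positive, and the phase becomes
\begin{equation*}
(\xi_1^{m_1}-m_1\xi_1)+w^k/2.
\end{equation*}
Integrate over the angular variable and apply stationary phase in $\xi_1$. The contribution of the sphere is then
\begin{equation*}
\tau^{-1/2}e^{i(m_1-1)\tau}\int e^{-i\tau w^k/2}u(w)\,dw+O(\tau^{-3/2}),
\end{equation*}
where $u\in C_c^\infty(\R)$ and $u(0)\neq0$. The last integral is asymptotic to $2\Gamma(1+1/k)(2/\tau)^{1/k}u(0)$ multiplied by $e^{-i\pi/(2k)}$ for even $k$, and by $\cos(\pi/(2k))$ for odd $k$. Here $\Gamma$ is Euler's function. Neither factor vanishes, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sharp}]
Apply Lemma \ref{lem:Realize} to the polynomial \eqref{eq:BadQ}. Suppose that $\mu\geq\beta$ and fix $n$. We have $\phi^{(n)}(-je_1)=0$ for all large integers $j$, whereas Lemma \ref{lem:Ray} gives $\liminf_{j\to\infty}|H^n_{iQ}(-je_1)|\geq c_0n^{-\mu}$. This proves Item 1.

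Now let $\mu>\beta$. Then $H_{iQ}^1$ is unbounded by Lemma \ref{lem:Ray}. Since $\kappa=2$, Theorem \ref{thm:SupNorm} gives $\|\phi^{(n)}\|_\infty\leq Cn^{-(\mu+\beta)/2}$. For the reverse inequality, \eqref{eq:Error} with $\delta=1$ shows that
\begin{equation*}
|F_n(y(\tau))|\geq\tau^{\mu-\beta}\left(\frac{c_0}2-\frac{C\tau^2}n\right)
\end{equation*}
for large $\tau$ and $n$. Fix $\eta>0$ with $4C\eta^2\leq c_0/4$. For large $n$, there are $\tau\in[\eta\sqrt n,2\eta\sqrt n]$ and an integer $j$ such that $y(\tau)=n^{-E}(-je_1)$. By \eqref{eq:Decomposition}, $|\phi^{(n)}(-je_1)|\geq cn^{-\mu+(\mu-\beta)/2}$, as required.
\end{proof}

\begin{example}
With $a=1$ and $k=2$, we have $Q=\xi_1^2+(|\xi'|^2-\xi_1)^2/2$, $\mu=(d+1)/4$ and $\beta=1$. For every $d\geq4$, the attractor is unbounded and $\|\phi^{(n)}\|_\infty\asymp n^{-(d+5)/8}$. On $\Z^4$, the rate is $n^{-9/8}$ although the homogeneous order is $5/4$.
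\end{example}

\begin{example}
With $a=2$, the polynomial $Q$ is elliptic of degree $m=2k$, $\mu=d/m$ and $\beta=1/2+2/m$. For $m=4$ and $d\geq4$, it has no quadratic terms and yet the local limit theorem is not uniform. For $d=m/2+3$, the attractor is unbounded and $\mu=1/2+3/m$. So the sufficient condition $\mu_\phi\leq1/2$ in Theorem \ref{thm:Main} cannot be weakened to $\mu_\phi\leq c$ for any $c>1/2$ independent of $d$. The choice $m=8$, $d=7$ has $\mu=7/8$, so the boundedness conjecture fails within the range $\mu<1$ considered in \cite{R23}.
\end{example}

\section{Discussion and Future Directions}\label{sec:Discussion}

\noindent Several questions remain. Theorem \ref{thm:Sharp} shows that $\beta$ is optimal for the indices $(m,\dots,m)$ and $(m/2,m,\dots,m)$. For other indices, divisibility restricts the monomials that can occur in $Q$, and a larger exponent may be available. We have also made no attempt to optimize $\epsilon$ in Theorem \ref{thm:Main}.

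For $d\leq3$ and a single point, Theorem \ref{thm:Intro} shows that uniformity depends on $Q$ alone. We do not know whether this is so for $d\geq4$ and $\mu\geq\beta$. In view of the instability found in \cite{V76}, it is conceivable that $H^1_{iQ}$ vanishes at infinity while $\widetilde Q$ destroys uniformity.

Lastly, for $d\geq2$ the two types of Definition \ref{def:Types} are not exhaustive. Nothing here addresses points at which $Q$ has nonzero real roots or $\Gamma_{\xi_0}$ has no homogeneous principal part.

\appendix
\section{Appendix}

\subsection{Homogeneous Polynomials}

\noindent For polynomials with positive definite real part, the following normal form is proved in \cite{ARV26}, which extends Proposition 2.2 of \cite{RSC17}. We include a short proof that covers both types.

\begin{lemma}\label{lem:NormalForm}
In Definition \ref{def:Types}, $E$ can be replaced by a matrix $D$ of the same trace such that $De_j=e_j/m_j$ for a basis $e_1,\dots,e_d$ of $\R^d$ and integers $2\leq m_1\leq\cdots\leq m_d$. These integers depend only on $P$, and they are even if $d\geq2$.
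\end{lemma}
\begin{proof}
The eigenvalues $z_1,\dots,z_d$ of $E$ have positive real part. Let $D$ act as multiplication by $\Re z_j$ on the generalized eigenspace of $z_j$ in $\mathbb{C}^d$. Then $D$ is real, it is diagonalizable over $\R$, and $\tr D=\tr E$.

Use complex coordinates adapted to these eigenspaces. On polynomials of bounded degree, $E\xi\cdot\nabla$ is the sum of the operator $\xi^\gamma\mapsto(\gamma\cdot z)\xi^\gamma$ and a nilpotent operator commuting with it. So a polynomial with $E\xi\cdot\nabla p=sp$, where $s$ is real, contains only monomials with $\gamma\cdot z=s$. Taking real parts gives $D\xi\cdot\nabla p=sp$. Thus $Q$ and $R$ have the same homogeneity under $D$ as under $E$.

Let $p=R$ in the positive case and $p=Q$ in the imaginary case. If $De_j=e_j/m_j$ for a real basis $e_1,\dots,e_d$, then $p(te_j)=t^{m_j}p(e_j)\neq0$ for $t>0$. Hence $m_j$ is an integer, and $m_j\geq2$ because $p$ has no linear terms. If $d\geq2$, then $p$ has constant sign on $\R^d\setminus\{0\}$, so $m_j$ is even. Finally, for $\xi\neq0$ the degree of $t\mapsto p(t\xi)$ is $\max\{m_j:\xi_j\neq0\}$. So the number of $j$ with $m_j\leq l$ is the dimension of the space on which this degree is at most $l$, and this depends only on $P$.
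\end{proof}

\subsection{Subhomogeneous Functions}

\begin{lemma}\label{lem:Taylor}
Let $g$ be smooth near $0$, let $E=\diag(1/m_1,\dots,1/m_d)$ and let $s>0$.
\begin{enumerate}
\item If $g$ has no Taylor terms of weight less than $s$, then $\xi\mapsto r^{-s}g(r^E\xi)$ stays bounded in $C^N(K)$ as $r\to0$, for every $N$ and every compact $K$.
\item If $g(r^E\xi)=o(r^s)$ as $r\to0$ for every $\xi$, then $g$ has no Taylor terms of weight at most $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taylor's formula of sufficiently high order gives
\begin{equation*}
g(r^E\xi)=\sum_{w\leq s}r^wg_w(\xi)+o(r^s)
\end{equation*}
uniformly on $K$, where $g_w$ is the sum of the Taylor terms of weight $w$. This proves Item 2, and also Item 1 for $N=0$. For derivatives, note that $\partial_\xi^\gamma[g(r^E\xi)]=r^{|\gamma:\mathbf{m}|}(\partial^\gamma g)(r^E\xi)$. If $|\gamma:\mathbf{m}|\geq s$, this is plainly $O(r^s)$. Otherwise, apply the case $N=0$ to $\partial^\gamma g$, which has no Taylor terms of weight less than $s-|\gamma:\mathbf{m}|$.
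\end{proof}

\end{document}
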